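\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Pow}{\mathcal P}
\newcommand{\NN}{\mathbb N}

\title[A three-point test for power semigroups]{A three-point test and the Tamura--Shafer problem for monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\Pow(S)\) be the semigroup of nonempty subsets of a semigroup \(S\). Damele and Loi proved that if \(M\) is a monoid and \(T\) is any semigroup, then an isomorphism \(\Pow(M)\to\Pow(T)\) induces a canonical isomorphism \(M\to T\), compatible with submonoids and regular singletons. We give a short, self-contained proof of the full statement. The new idea is to locate a product \(ab\) by means of the set \(\{1,b,ab\}\), multiplied once on the left by the powers of \(a\) and once on the right by the powers of \(b\). This replaces the reconstruction of the geometry of the orbit \(\{a^ib^j\}\), which is the core of the original proof.
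\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The nonempty subsets of a semigroup \(S\) form its \emph{power semigroup} \(\Pow(S)\) under the product
\[
XY=\{xy:x\in X,\ y\in Y\}.
\]
The Tamura--Shafer problem asks when \(\Pow(S)\) determines \(S\). Its difficulty is that an isomorphism of power semigroups may disregard inclusions and cardinalities, and may move singletons.

The question goes back to Tamura and Shafer~\cite{TamuraShafer}. The answer is positive for groups~\cite{Shafer,LiTringali}, semilattices~\cite{Kobayashi}, Clifford semigroups~\cite{GanZhao}, inverse semigroups~\cite{LiuTringali} and cancellative semigroups~\cite{LTWcanc}. It is negative in general~\cite{Mogiljanskaja}, and Li, Tringali and Wang have recently given a finite counterexample~\cite{LTWfinite}. For monoids the problem was solved by Damele and Loi~\cite{DL}, whose proof is the only one we know of. Our purpose is to give a simpler proof of their theorem. Recall that \(r\) is \emph{regular} if \(rsr=r\) for some \(s\).

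\begin{mainthm}[Damele--Loi]\label{thm:main}
Suppose that \(\Phi:\Pow(M)\to\Pow(T)\) is an isomorphism, where \(M\) is a monoid and \(T\) is a semigroup. Then \(T\) has an identity, and exactly one monoid isomorphism \(f:M\to T\) satisfies
\begin{align}
\Phi(\{g\})&=\{f(g)\} &&\text{for all units }g\in M,\label{eq:unit-label}\\
\Phi(\{1,a\})&=\{1,f(a)\} &&\text{for all nonunits }a\in M.\label{eq:pair-label}
\end{align}
In addition, \(\Phi(\{r\})=\{f(r)\}\) whenever \(r\in M\) is regular, and \(\Phi\) sends each submonoid \(E\) of \(M\) to its direct image \(f[E]\).
\end{mainthm}

\subsection*{The three-point mechanism}
Write \(U_x=\{1,x\}\) and \(C(x)=\{1,x,x^2,\ldots\}\). As in~\cite{DL}, we first construct the bijection \(f\) and use it to regard the multiplication of \(T\) as a second law \(\star\) on \(M\). The isomorphism then fixes every \(C(x)\) and, units of finite order apart, every \(U_x\). We must show that \(c=ab\) equals \(a\star b\).

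The set \(Y=\{1,b,c\}\) satisfies
\begin{equation}\label{eq:three}
C(a)\,Y=C(a)\,U_b,\qquad Y\,C(b)=U_c\,C(b).
\end{equation}
We do not know the image \(Z\) of \(Y\), but we know the images of the other factors. The first identity confines \(Z\) to \(C(a)\cup(C(a)\star b)\). The second forces \(c\in Z\), unless \(c\) is a power of \(b\) or lies on a finite cycle of the map \(x\mapsto xb\). Outside these cases, and if \(c\notin C(a)\), we obtain \(c=a^i\star b\). The same argument with the laws exchanged gives \(c=a^{ik}b\). So either \(i=1\), as required, or \(c\) lies on a finite cycle of \(x\mapsto ax\). Only two situations therefore need separate attention: products that are powers of one factor, and finite cycles.

\subsection*{Relation to earlier work}
In~\cite[Section~7]{DL} the product is found by studying the orbit \(\{a^ib^j:i,j\ge1\}\). In the hardest case one determines its translation group, its origin, a family of congruences, the distances along its lines, and their orientations. The identities~\eqref{eq:three} make all of this unnecessary. A second change is that we prove early, by a direct argument, that \(ab=a\) implies \(a\star b=a\). This shortens the treatment of regular elements, powers and cycles. We need neither the analysis of subgroup actions in~\cite[Section~4]{DL}, nor the counting of right ideals and unions in~\cite[Lemmas~3.3 and~5.1]{DL}, nor the submonoids defined there by one-sided invertibility.

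Several ingredients are borrowed, and all are proved again below. Section~\ref{sec:labels} is a shortened form of the construction in~\cite[Section~2]{DL}. Lemma~\ref{lem:count} and identity~\eqref{eq:power-identity} are taken from Tringali and Yan~\cite[Sections~2 and~3]{TringaliYan}; see also~\cite{LiTringali}. From~\cite[Section~3]{DL} we take Lemma~\ref{lem:fixed}, Lemma~\ref{lem:three}(i), and the two set identities used in Proposition~\ref{prop:regular}. Identity~\eqref{eq:tails} comes from~\cite[Lemma~5.3]{DL}, and the idea of orienting a cycle by omitting one residue class of exponents comes from~\cite[Proposition~4.2 and Lemma~6.1]{DL}.

\subsection*{Organization}
Section~\ref{sec:labels} defines \(f\) and the second law. Section~\ref{sec:regular} compares the laws on absorbed factors, regular elements and powers. The three-point test is in Section~\ref{sec:three}, finite cycles are treated in Section~\ref{sec:cycles}, and Section~\ref{sec:completion} finishes the proof.

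\section{Point labels and submonoids}\label{sec:labels}

\subsection{Conventions and units}

Submonoids contain the ambient identity, which is always written \(1\), and \(\Pow_1(E)\) is the family of subsets of \(E\) containing \(1\). An element has \emph{infinite order} if its powers are pairwise distinct, and is a \emph{torsion unit} if one of its positive powers is \(1\). We constantly use the fact that \(Y\subseteq XY\) and \(Y\subseteq YX\) when \(1\in X\). We also note the identity
\begin{equation}\label{eq:power-identity}
U_{x^k}U_x^{k-1}=U_x^{2k-1}\qquad(k\ge1).
\end{equation}

Fix \(\Phi\) as in Theorem~\ref{thm:main}. The following two observations are standard; see~\cite{LiTringali}. The set \(I=\Phi(\{1\})\) satisfies \(I\{t\}=\{t\}=\{t\}I\) for all \(t\in T\), so \(T\) is a monoid and \(I=\{1\}\). Next, if \(XY=YX=\{1\}\), then each point of \(X\) is the inverse of each point of \(Y\). Hence the invertible subsets are the singletons of units, and~\eqref{eq:unit-label} defines an isomorphism \(f\) between the groups of units.

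\begin{lemma}\label{lem:generation}
Let \((X_i)\) be a family of subsets of \(M\) with \(1\in X_i\) and \(1\in\Phi(X_i)\). Let \(E\) and \(E'\) be the submonoids generated by \(\bigcup X_i\) and \(\bigcup\Phi(X_i)\). Then \(\Phi(E)=E'\).
\end{lemma}

\begin{proof}
From \(X_iE=E\) we get \(\Phi(X_i)\Phi(E)=\Phi(E)\) for all \(i\), hence \(E'\Phi(E)=\Phi(E)\). Similarly, \(V=\Phi^{-1}(E')\) satisfies \(VX_i=V\) for all \(i\). Hence \(VE=V\), that is, \(E'\Phi(E)=E'\).
\end{proof}

\begin{lemma}\label{lem:count}
For a subset \(X\ni1\) of a monoid, let \(N(X)\) be the number of subsets \(Y\) with \(YX=X^3\). Then \(N(X)\ge2^{|X\setminus\{1\}|}\). The number \(N(U_x)\) is always finite, and equals \(2\) if \(x\) has infinite order.
\end{lemma}

\begin{proof}
Let \(D\subseteq X\setminus\{1\}\) and \(Y=X^2\setminus D\). Then \(X^2=X\cup Y\subseteq YX\subseteq X^3\). If \(u,v,w\in X\) and \(uvw\notin X^2\), then \(uv\notin X\), so \(uv\in Y\) and \(uvw\in YX\). Thus each \(D\) gives a solution, and these solutions are distinct.

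For \(X=U_x\), every solution lies in \(\{1,x,x^2,x^3\}\). If \(x\) has infinite order, the solutions are \(\{1,x^2\}\) and \(\{1,x,x^2\}\).
\end{proof}

\subsection{Cyclic submonoids}

\begin{lemma}\label{lem:cyclic}
If \(a\in M\) is a torsion unit, then \(\Phi(C(a))=C(f(a))\). For any other \(a\in M\) there is \(b\ne1\) in \(T\) with \(\Phi(U_a)=U_b\) and \(\Phi(C(a))=C(b)\).
\end{lemma}

\begin{proof}
Put \(W=\Phi(C(a))\). Then \(\Phi\) maps
\[
\mathcal S=\{X:XC(a)=C(a)\}\quad\text{onto}\quad\mathcal S'=\{X:XW=W\}.
\]
Let \(a\) be a unit of finite order \(n\). Then \(\mathcal S=\Pow(C(a))\) has \(2^n-1\) members. Since \(f(a)W=W\), the family \(\mathcal S'\) contains \(\Pow(C(f(a)))\), and so equals it. Now \(W\in\mathcal S'\) and \(f(a)W=W\) give \(W=C(f(a))\).

Suppose from now on that \(a\) is not a torsion unit, so that \(\mathcal S=\Pow_1(C(a))\). The submonoid \(K=\{x\in T:xW\subseteq W\}\) satisfies
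\begin{equation}\label{eq:sandwich}
\Pow_1(K)\subseteq\mathcal S'\subseteq\Pow(K).
\end{equation}
In particular \(W\) and \(V=\Phi(U_a)\) are subsets of \(K\). By Lemma~\ref{lem:generation}, it suffices to prove that \(1\in V\) and \(|V|=2\).

\medskip\noindent
\emph{The finite case.}
Let \(|C(a)|=n\). By~\eqref{eq:sandwich}, \(K\) is finite and \(2^{|K|-1}\le2^{n-1}<2^{|K|}\). So \(|K|=n\) and \(\mathcal S'=\Pow_1(K)\), whence \(1\in V\). The sets \(U_a^i\) with \(0\le i<n\) are distinct, so \(\{1\}\subsetneq V\subsetneq\cdots\subsetneq V^{n-1}\subseteq K\). This forces \(|V|=2\).

\medskip\noindent
\emph{The infinite case.}
Let \(x\in K\setminus\{1\}\) and \(X=\Phi^{-1}(U_x)\in\Pow_1(C(a))\). Since \(N(X)=N(U_x)\), Lemma~\ref{lem:count} shows that \(X\) is finite. As \(X\ne\{1\}\), the powers of \(X\) are distinct, so \(x\) has infinite order. The same lemma now gives \(|X|=2\). We obtain an injection \(\nu:K\to\NN_0=\{0,1,2,\ldots\}\) with
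\[
\Phi^{-1}(U_x)=\{1,a^{\nu(x)}\}.
\]
Applying \(\Phi^{-1}\) to~\eqref{eq:power-identity} and comparing largest exponents gives \(\nu(x^k)=k\nu(x)\).

We claim that \(\nu\) is additive. Let \(y,z\in K\setminus\{1\}\), \(p=\nu(y)\) and \(q=\nu(z)\), so that \(y^q=z^p\). The equalities \(yz=1\), \(yz=y\) and \(yz=z\) would give \(y^{p+q}=1\), \(y^{1+q}=y\) and \(z^{p+1}=z\), respectively, so none of them holds. But \(U_yU_z=U_zU_y\), because \(\mathcal S\) is commutative. Hence \(yz=zy\). Then \((yz)^p=y^{p+q}\), and \(\nu(yz)=p+q\).

Comparing the least values of \(\nu\) on the two sides of \(VW=W\) gives \(1\in V\). Finally \(V\ne\{1\}\) and \(N(V)=N(U_a)=2\), so \(|V|=2\).
\end{proof}

\begin{proposition}\label{prop:labels}
There is a unique bijection \(f:M\to T\) satisfying~\eqref{eq:unit-label} and~\eqref{eq:pair-label}. It satisfies \(\Phi(U_a)=U_{f(a)}\) for units \(a\) of infinite order as well, and \(\Phi(E)=f[E]\) is a submonoid for every submonoid \(E\) of \(M\).
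\end{proposition}

\begin{proof}
Let \(a\) be a unit of infinite order, and let \(b\) be given by Lemma~\ref{lem:cyclic}. Since \(U_a=\{a\}U_{a^{-1}}\) and \(1\in\Phi(U_{a^{-1}})\), we have \(f(a)\in U_b\), so \(b=f(a)\). Thus \(\Phi(C(g))=C(f(g))\) for all units \(g\).

If \(a\) is a nonunit, then so is the corresponding \(b\), because \(b=f(g)\) would give \(C(a)=C(g)\). We must set \(f(a)=b\). The same construction for \(\Phi^{-1}\) supplies the inverse of \(f\).

For a submonoid \(E\), Lemma~\ref{lem:generation} applied to the sets \(C(x)\), \(x\in E\), shows that \(\Phi(E)\) is a submonoid. Therefore
\begin{align*}
x\in E&\iff C(x)E=E\\
&\iff C(f(x))\Phi(E)=\Phi(E)\iff f(x)\in\Phi(E).\qedhere
\end{align*}
\end{proof}

\subsection{Two laws on one set}

Define \(x\star y=f^{-1}(f(x)f(y))\) and \(\Psi(X)=f^{-1}[\Phi(X)]\). Then \(\Psi\) is a permutation of \(\Pow(M)\) with
\[
\Psi(XY)=\Psi(X)\star\Psi(Y).
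\]
By Proposition~\ref{prop:labels}, the two laws have the same identity, the same group of units and the same submonoids. In particular they have the same sets \(C(x)\). We use the following without further reference:
\begin{quote}
\emph{\(\Psi\) fixes every submonoid, every singleton of a unit, and every \(U_x\) for which \(x\) is not a torsion unit.}
\end{quote}
The exception cannot be dropped~\cite[Example~2.7]{DL}.

This setting has two symmetries. We may \emph{exchange the laws}, replacing \(\Psi\) by \(\Psi^{-1}\), and we may \emph{reverse} both laws. Each statement below is also available in the forms obtained by these symmetries.

\section{Absorption, regular elements and powers}\label{sec:regular}

\begin{lemma}\label{lem:fixed}
\leavevmode
\begin{enumerate}
\item Suppose that \(b\) is not a torsion unit and \(xb=x\) for all \(x\in X\). Then \(x\star b=x\) for all \(x\in\Psi(X)\).
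\item If \(e^2=e\), then \(e\star e=e\) and \(\Psi(\{e\})=\{e\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show, in any monoid, that \(b\) fixes each point of \(X\) on the right if and only if \(Y=X\) is the unique solution of \(YU_b=X\). If \(b\) fixes each point, then a solution \(Y\) lies in \(X\), so \(Y=YU_b=X\). If \(XU_b=X\) but \(xb\ne x\) for some \(x\in X\), then \(X\setminus\{xb\}\) is a second solution.

(ii) Assume \(e\ne1\). Then \(e\) is a nonunit and \(\{1,e\}\) is a submonoid, so \(e\star e=e\). Put \(X=\Psi(\{e\})\) and \(Y=\Psi^{-1}(\{e\})\). By (i) and the symmetries, \(X\star\{e\}=X\) and \(\{e\}Y=Y\). Hence \(X=\Psi(\{e\}Y)=\Psi(Y)=\{e\}\).
\end{proof}

\begin{lemma}\label{lem:absorption}
If \(ab=a\), then \(a\star b=a\).
\end{lemma}

\begin{proof}
Assume \(b\ne1\), so that \(a\) is a nonunit, and put \(d=a\star b\).

Suppose first that \(d\notin C(b)\). Then \(a\notin C(b)\). Since \(\{1,a,d\}\star C(b)=U_a\star C(b)\), the set \(Y=\Psi^{-1}(\{1,a,d\})\) satisfies
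\[
YC(b)=U_aC(b)=C(b)\cup\{a\}.
\]
So \(Y=Y_0\cup\{a\}=U_aY_0\) for some \(Y_0\subseteq C(b)\) with \(Y_0C(b)=C(b)\). Applying \(\Psi\), we get \(\{1,a,d\}=U_a\star\Psi(Y_0)\) and \(\Psi(Y_0)\star C(b)=C(b)\). Hence \(\Psi(Y_0)\subseteq\{1,a,d\}\cap C(b)=\{1\}\). It follows that \(\{1,a,d\}=U_a\) and \(d=a\).

Suppose now that \(d\in C(b)\). Then \(b\) is a nonunit, since otherwise \(a=d\star b^{-1}\) would be a unit. Put \(X=\Psi(\{a\})\). Lemma~\ref{lem:fixed}(i), applied to \(\{a\}\) and to \(\{a\}U_a\), shows that every \(x\in X\) satisfies \(x\star b=x\) and
\[
x\star a=x\star a\star b=x\star d=x.
\]
Thus \(X\star U_a=X\), so \(\{a\}U_a=\{a\}\) and \(a\) is idempotent. By Lemma~\ref{lem:fixed}(ii), \(X=\{a\}\), and again \(a\star b=a\).
\end{proof}

\begin{proposition}\label{prop:regular}
\leavevmode
\begin{enumerate}
\item \(\Psi(\{r\})=\{r\}\) for every regular \(r\), and the two laws have the same regular elements.
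\item If \(ab\) is a unit, or if \(a\) or \(b\) is idempotent, then \(a\star b=ab\).
\item If \(ab\) and \(a\star b\) are both regular, then \(a\star b=ab\).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let \(rsr=r\). Replacing \(s\) by \(srs\), we may assume that also \(srs=s\). For the first assertion we may suppose that \(r\) is neither a unit nor an idempotent. Then \(s\) is a nonunit, and the idempotent \(e=rs\ne r\) satisfies
\[
\{r\}U_s=\{e,r\}=\{e\}U_r.
\]
By Lemma~\ref{lem:absorption}, \(e\star r=r\), so the second equality shows that \(\Psi\) fixes \(\{e,r\}\). The first then gives \(\Psi(\{r\})\subseteq\{e,r\}\). Since \(\Psi\) is injective and fixes \(\{e\}\) and \(\{e,r\}\), it fixes \(\{r\}\).

As \(s\) is regular too, \(\{r\}\{s\}\{r\}=\{r\}\) gives \(r\star s\star r=r\), which proves the second assertion. In the same way,
\begin{equation}\label{eq:three-regular}
a\star b=ab\qquad\text{whenever \(a\), \(b\) and \(ab\) are regular.}
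\end{equation}

(ii) If \(ab\) is a unit, then \(a\) and \(b\) have one-sided inverses, so~\eqref{eq:three-regular} applies. By symmetry it remains to treat \(eb\) for an idempotent \(e\ne1\). If \(b\) is a unit, then \(eb\) is regular and~\eqref{eq:three-regular} applies again. Otherwise \(b\) and \(eb\) are nonunits. From \(\{e\}U_b=\{e\}U_{eb}\) and Lemma~\ref{lem:absorption} we get \(\{e,e\star b\}=\{e,eb\}\), so \(e\star b=eb\).

(iii) Put \(c=ab\) and \(d=a\star b\), and choose \(w\) with \(cwc=c\) and \(wcw=w\). Then \(e=cw\) and \(g=bwa\) are idempotents with \(ea=ag\). The elements \(ag=(ag)(bw)(ag)\) and \(gb=(gb)(wa)(gb)\) are regular, and their product is \(c\). By~\eqref{eq:three-regular} and (ii),
\[
c=(ag)\star(gb)=a\star g\star b=(ea)\star b=e\star d=ed.
\]
Exchanging and reversing the laws gives \(d=ce'\) for some \(e'\). Since \(ec=c\), we conclude that \(c=ed=ece'=ce'=d\).
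\end{proof}

If \(x^i=x^j\) with \(i<j\), then \(x^i=x^{i+n(j-i)}\) for all \(n\ge0\), so \(x^i\) is regular. In other words,
\begin{equation}\label{eq:one-exponent}
\text{a nonregular power of \(x\) has only one exponent.}
\end{equation}

\begin{lemma}\label{lem:powers}
For all \(x\in M\) and \(k\ge0\), the \(k\)th power \(x_k\) of \(x\) for the law \(\star\) equals \(x^k\).
\end{lemma}

\begin{proof}
This is known for units. Let \(x\) be a nonunit, and suppose that \(k\ge2\) is least with \(x_k\ne x^k\). By Proposition~\ref{prop:regular}(iii), one of \(x^k=x^{k-1}x\) and \(x_k=x^{k-1}\star x\) is nonregular. Exchanging the laws if necessary, assume that \(x_k\) is. Then \(x_k\ne x_i\) for \(i\ne k\), by~\eqref{eq:one-exponent}.

Write \(x^k=x_j\), where \(j\ne k\). Applying \(\Psi\) to~\eqref{eq:power-identity} gives
\[
x_k\in\{1,x_j\}\star\{x_0,\ldots,x_{k-1}\},
\]
so \(j<k\). Hence \(x^k=x^j\) and \(U_x^k=U_x^{k-1}\). Applying \(\Psi\) again gives \(x_k\in\{x_0,\ldots,x_{k-1}\}\), a contradiction.
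\end{proof}

The notation \(x^k\) is now unambiguous. By Lemma~\ref{lem:absorption}, the conditions \(t^kx=x\) and \(xt^k=x\) do not depend on the law either.

\section{The three-point test and cyclic products}\label{sec:three}

The second part of the next lemma is the main step of the proof.

\begin{lemma}\label{lem:three}
Let \(a,b\in M\) and \(c=ab\).
\begin{enumerate}
\item \(c\in C(a)\star C(b)\).
\item If \(c\notin C(a)\cup C(b)\) and \(cb^n\ne c\) for all \(n\ge1\), then \(c\in C(a)\star b\).
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:regular}(ii) we may assume that \(c\) is a nonunit. Part (i) follows by applying \(\Psi\) to \(C(a)U_cC(b)=C(a)C(b)\).

In (ii) the hypothesis implies that \(b\) is not a torsion unit. Put \(Z=\Psi(\{1,b,c\})\). The identities~\eqref{eq:three} give
\[
C(a)\star Z=C(a)\star U_b,\qquad Z\star C(b)=U_c\star C(b).
\]
By the second equality, \(c=z\star b^i\) for some \(z\in Z\) and \(i\ge0\). Here \(z\notin C(b)\), because \(c\notin C(b)\). The same equality therefore gives \(z=c\star b^j\) for some \(j\ge0\). Then \(c\star b^{i+j}=c\), so \(i=j=0\) and \(c\in Z\). By the first equality, \(c\in C(a)\cup(C(a)\star b)\), and \(c\notin C(a)\) by hypothesis.
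\end{proof}

We next dispose of the products excluded by the first hypothesis of (ii).

\begin{lemma}\label{lem:pure}
If \(ab\in C(a)\cup C(b)\), then \(a\star b=ab\).
\end{lemma}

\begin{proof}
Suppose that \(c=ab\) and \(d=a\star b\) differ. Neither lies in \(\{1,a,b\}\), by Proposition~\ref{prop:regular}(ii) and Lemma~\ref{lem:absorption}. If \(c=a^r\), then \(a^ib^j=a^{i+j(r-1)}\) for \(i\ge1\), so \(C(a)C(b)=C(a)\cup C(b)\). The same equality holds if \(c\in C(b)\). Lemma~\ref{lem:three}(i), with the laws exchanged, gives \(d\in C(a)\cup C(b)\).

Thus each of \(c,d\) is a power of \(a\) or \(b\) with exponent at least \(2\). One of them is nonregular, by Proposition~\ref{prop:regular}(iii). Using the symmetries, assume that \(c=a^r\) is nonregular. Then \(c\ne a^k\) for \(k>r\).

The submonoids \(E_n=\{1\}\cup\{a^i:i\ge n\}\) satisfy
\begin{equation}\label{eq:tails}
E_rU_aU_b=\{a,b\}\cup E_r=E_{r+1}U_aU_b.
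\end{equation}
Applying \(\Psi\) to the outer terms, we find
\[
c\in E_{r+1}\star U_a\star U_b=\{1,a,b,d\}\cup\{a^k,\ a^k\star b:k>r\}.
\]
So \(c=a^k\star b\) for some \(k>r\). If \(d=a^s\), this reads \(c=a^{k-1+s}\), which is impossible. If \(d=b^s\), it reads \(c=b^n\) with \(n=1+k(s-1)\). Iterating the relation \(c=a^{k-r}\star c\star b\) then gives
\[
c=a^{n(k-r)}\star c\star b^n=a^{n(k-r)+2r},
\]
which is impossible as well.
\end{proof}

\section{Finite cycles}\label{sec:cycles}

We use the method of Lemma~\ref{lem:three} once more. We adjoin one point to a set of powers and locate the image by multiplying on each side by a cyclic submonoid.

\begin{lemma}\label{lem:cycle}
If \(t^mx=x\) for some \(m\ge1\), then \(t\star x=tx\).
\end{lemma}

\begin{proof}
Take \(m\) minimal and put \(A=C(t)\). By Lemmas~\ref{lem:absorption} and~\ref{lem:powers}, both \(O=Ax\) and \(A\star x\) are cycles of length \(m\) under left multiplication by \(t\) in the respective law.

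If \(y\in O\) and \(ywy=y\), then \((ty)(wt^{m-1})(ty)=ty\). So if one point of a cycle is regular, all are. When \(x\) is regular, Proposition~\ref{prop:regular}(iii) therefore gives the result. Assume that \(O\) consists of nonregular points. Then \(O\cap A=\varnothing\) by~\eqref{eq:one-exponent}. Moreover,
\begin{equation}\label{eq:leave}
t^iz^j\notin O\qquad(z\in O,\ i\ge0,\ j\ge2).
\end{equation}
Otherwise \(z=t^kzz^{j-1}\) for some \(k\). Iterating this \(m\) times gives \(z=z^{1+m(j-1)}\), contrary to~\eqref{eq:one-exponent}.

\medskip\noindent
\emph{The two cycles have the same points.}
Let \(y=t^kx\ne x\). We have \(y\notin A\), and~\eqref{eq:leave} gives \(y\notin C(x)\) and \(yx^n\ne y\) for \(n\ge1\). Lemma~\ref{lem:three}(ii), for the pair \((t^k,x)\), gives \(y\in A\star x\). Both cycles have \(m\) points, so \(A\star x=O\). In particular~\eqref{eq:leave} also holds for \(\star\).

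Let \(\sigma(y)=ty\) and \(\rho(y)=t\star y\), two cyclic permutations of \(O\). We must show that \(\rho=\sigma\). This is clear for \(m\le2\), so let \(m\ge3\).

\medskip\noindent
\emph{Adjoining one point.}
The exponent of an element of \(A\) is well defined modulo \(m\), as its action on \(O\) shows. Put
\[
F=U_t^{m-2}C(t^m)=\{t^i:i\not\equiv-1\pmod m\},\qquad F'=\Psi(F).
\]
From \(FA=A\) we get \(F'\subseteq A\). There is a residue \(r\) modulo \(m\) that does not occur among the exponents of \(F'\). Indeed, if \(t\) is not a torsion unit, then \(F'=F\). If it is, then \(F'=F'\star C(t^m)\) is a union of cosets of \(C(t^m)\) in the group \(A\), and \(F'\ne\Psi(A)=A\). Put \(\tau=\rho^r\sigma\).

For \(y\in O\) let \(Z_y=\Psi(F\cup\{y\})\). We claim that
\begin{equation}\label{eq:one-point}
Z_y\subseteq A\cup O,\qquad Z_y\cap O=\{\tau y\}.
\end{equation}
On the left we have \(A(F\cup\{y\})=AU_y\), so \(A\star Z_y=A\cup O\). Hence \(Z_y\) lies in \(A\cup O\) and meets \(O\). On the right, each \(z\in O\setminus\{\sigma y\}\) satisfies \(y\in Fz\), so \((F\cup\{y\})C(z)=FC(z)\) and \(Z_y\subseteq F'\star C(z)\). By~\eqref{eq:leave} for \(\star\),
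\[
Z_y\cap O\subseteq F'\star z\subseteq O\setminus\{\rho^rz\}.
\]
As \(z\) varies, this excludes every point of \(O\) except \(\rho^r\sigma y\), which proves~\eqref{eq:one-point}. Since \(Z_y\) does not depend on \(r\), it also shows that \(r\) is the only missing residue. Thus \(F'\star z=O\setminus\{\rho^rz\}\) for all \(z\in O\).

\medskip\noindent
\emph{Comparing consecutive points.}
It suffices to prove \(\tau\sigma=\rho\tau\), for this says \(\rho^r\sigma^2=\rho^{r+1}\sigma\), and cancellation gives \(\sigma=\rho\).

If \(t\) is not a torsion unit, apply \(\Psi\) to the outer terms of
\[
U_{t^{m-1}}(F\cup\{\sigma y\})=A\cup\{y,\sigma y\}=U_t(F\cup\{y\}).
\]
By~\eqref{eq:one-point}, \(\tau\sigma y\in(U_t\star Z_y)\cap O=\{\tau y,\rho\tau y\}\). Since \(\sigma y\ne y\), we get \(\tau\sigma y=\rho\tau y\).

If \(t\) is a torsion unit, note that \(U_t\subseteq F\), so \(F^2=A\) and
\[
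F(F\cup\{\sigma y\})=A\cup Fty=\{t\}F(F\cup\{y\}).
\]
Applying \(\Psi\) and intersecting with \(O\) gives \(F'\star(\tau\sigma y)=F'\star(\rho\tau y)\). Comparing the omitted points, we again get \(\tau\sigma y=\rho\tau y\).
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Section~\ref{sec:labels} and Proposition~\ref{prop:regular}(i), all that is left is to show that the two laws coincide. Call a pair \((a,b)\) \emph{bad} if \(c=ab\) differs from \(d=a\star b\). For a bad pair, Lemma~\ref{lem:pure} and Lemma~\ref{lem:three}(i), applied to both laws, give
\begin{equation}\label{eq:bad}
c,d\notin C(a)\cup C(b),\qquad d\in C(a)\,c\,C(b).
\end{equation}

\medskip\noindent
\emph{Step 1: a bad pair satisfies \(a^mc=c\) or \(cb^m=c\) for some \(m\ge1\).}
Suppose that \(cb^m\ne c\) for all \(m\ge1\). Lemma~\ref{lem:three}(ii) gives \(c=a^i\star b\), where \(i\ge2\) because \(c\ne b,d\). Apply the same lemma to \((a^i,b)\) with the laws exchanged. It gives \(c=a^{ik}b\), where \(k\ge1\) because \(c\ne b\). Thus \(a^{ik-1}c=c\).

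\medskip\noindent
\emph{Step 2: if \((a,b)\) is bad and \(a^mc=c\) with \(m\ge1\), then \((a^m,b)\) is bad.}
The element \(a^m\) fixes \(a^mb=a^{m-1}c\) on the left, and it fixes \(d\) by~\eqref{eq:bad}. Lemmas~\ref{lem:cycle} and~\ref{lem:absorption} give
\[
a\star(a^mb)=a^{m+1}b=c,\qquad a\star(a^m\star b)=a^m\star d=d.
\]
So \(a^mb\ne a^m\star b\). By reversal, if \((a,b)\) is bad and \(cb^n=c\) with \(n\ge1\), then \((a,b^n)\) is bad.

\medskip\noindent
\emph{Step 3: there is no bad pair.}
Suppose that \((a,b)\) is bad. By Step~1 we may assume, after reversing the laws if necessary, that \(a^mc=c\). By Step~2 we may replace \(a\) by \(a^m\), and so assume that \(ac=c\). Then \(ad=d\) by~\eqref{eq:bad}, and hence \(a\star d=d\). So the set \(C(a)\star b=\{b,d\}\) does not contain \(c\), and Lemma~\ref{lem:three}(ii) yields \(n\ge1\) with \(cb^n=c\).

By Step~2 the pair \((a,b^n)\) is bad. Its product \(c'=ab^n=cb^{n-1}\) satisfies \(ac'=c'=c'b^n\). For this pair,~\eqref{eq:bad} says that
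\[
a\star b^n\in C(a)\,c'\,C(b^n)=\{ab^n\},
\]
a contradiction. Hence \(f\) is an isomorphism.
\end{proof}

\end{document}
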